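\documentclass[11pt]{amsart}
\usepackage{geometry}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complex Monge-Amp\`ere equations with boundary values]{Complex Monge-Amp\`ere equations with boundary values: weighted energies and uniqueness}
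\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\Subset\C^n$ be hyperconvex and let $\phi$ be a plurisubharmonic function whose non-pluripolar Monge-Amp\`ere measure vanishes, for instance any maximal one. For every doubling weight $\chi$ we characterize the Monge-Amp\`ere measures of the functions with boundary value $\phi$ and finite $\chi$-energy, by an integrability condition, by a quantitative inequality, and by a capacity criterion. This extends a theorem of Badiane, Lu, Sambou and Zeriahi for $\chi(t)=t$. The doubling condition is necessary, and for $\chi(t)=t^p$ the exponent in the inequality is optimal. We also show that Cegrell's two notions of boundary values agree at finite energy, but differ for a bounded function in the ball, which answers an open question. The weaker notion nevertheless gives uniqueness for all functions bounded from above.
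\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\Subset\C^n$ be a hyperconvex domain. Given a positive Borel measure $\mu$ on $\Omega$ and a boundary datum $\phi$, we look for a plurisubharmonic (psh) solution of
\begin{equation}\label{eq:DP}
(dd^cu)^n=\mu\ \text{ in }\Omega,\qquad u=\phi\ \text{ on }\partial\Omega .
\end{equation}
On strictly pseudoconvex domains with continuous boundary data, this problem was solved by Bedford and Taylor \cite{BT76} for continuous densities and by Ko{\l}odziej \cite{Kol98} for densities in $L^p$, $p>1$. For $\phi=0$, Cegrell \cite{Ceg98} described by an integrability condition the measures having a solution of finite $p$-energy, $p\ge1$. Benelkourchi \cite{Ben09,Ben15} and Salouf \cite{Sal23} extended this description to families of weights subject to convexity, concavity or homogeneity assumptions. The counterparts on compact K\"ahler manifolds are in \cite{GZ07,TV20,DDL23}.

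For singular $\mu$ the boundary condition has to be relaxed. Following \cite{Ceg08}, one takes for $\phi$ a maximal psh function in $\Omega$. Let $\widetilde u$ denote the least maximal psh majorant of $u$, and let $\N_0$ be the class of functions $w$ in Cegrell's class $\E$ with $\widetilde w=0$. The boundary condition can then be read in a weak or in a strong sense:
\begin{itemize}
\item[(W)] $\widetilde u=\phi$;
\item[(S)] $\phi+w\le u\le\phi$ for some $w\in\N_0$.
\end{itemize}
Condition (S) implies (W). The converse is recorded as an open question in \cite{BLSZ26}, and a partial positive answer is given in \cite[Theorem 5.1]{ACLR25}.

Badiane, Lu, Sambou and Zeriahi \cite[Theorem 1.1]{BLSZ26} recently characterized, by a variational method, the measures for which \eqref{eq:DP} has a solution satisfying (S) and $\int(\phi-u)(dd^cu)^n<\infty$. They assume that $\phi$ is maximal and lies in the domain of definition of the Monge-Amp\`ere operator. Our purpose is to find the exact range of weights for which such a theorem holds, to remove the restriction on $\phi$, and to settle the relation between (W) and (S).

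Let $\MA(u)$ be the non-pluripolar Monge-Amp\`ere measure of a psh function $u$. Following Do, Do, Le and Pham \cite{DDLP24}, we call $\phi\in\PSH(\Omega)$ a \emph{model function} if $\MA(\phi)=0$. Every maximal psh function is a model function, and so is a pluricomplex Green function. We assume no bound on $\phi$ from either side. Put
\begin{gather*}
\A(u):=\{h\in\PSH(\Omega)\;;\ h\le u+O(1)\text{ in }\Omega,\ h\le u\text{ outside a compact set}\},\\
P[u]:=\Big(\sup_{h\in\A(u)}h\Big)^*.
\end{gather*}
For negative $u$, this is the least model majorant of \cite{DDLP24}. It equals $\widetilde u$ when $(dd^cu)^n$ is well defined and non-pluripolar (Lemma \ref{lem:majorants}).

A \emph{weight} is a continuous increasing bijection $\chi$ of $[0,\infty)$. It is \emph{doubling} if $\chi(2t)/\chi(t)$ is bounded on $(0,\infty)$. Equivalently, there are $A\ge1$ and $q>0$ such that
\begin{equation}\label{eq:growth}
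\chi(\lambda t)\le A\lambda^q\chi(t),\qquad \lambda\ge1,\ t\ge0 .
\end{equation}
We let $\E^\chi_\phi(\Omega)$ be the class of psh functions $u$ such that
\[
P[u]=\phi\qquad\text{and}\qquad e_\chi(u):=\int_\Omega\chi(\phi-u)\MA(u)<\infty .
\]
Finally, for $t>0$ and a Borel set $E$, put
\[
\Capa_{\phi,t}(E):=\sup\Big\{\int_E\MA(h)\;;\ h\in\PSH(\Omega),\ \phi-t\le h\le\phi\Big\},
\]
and let $\beta_\mu(t)$ be the least $b\in[0,\infty]$ such that $\mu(E)\le b+\Capa_{\phi,t}(E)$ for all Borel sets $E\subset\Omega$.

\begin{theorem}\label{thmA}
Let $\phi$ be a model function, $\chi$ a weight satisfying \eqref{eq:growth}, and $\mu$ a $\sigma$-finite non-pluripolar Borel measure on $\Omega$. The following are equivalent:
\begin{enumerate}
\item $\chi(\phi-v)\in L^1(\mu)$ for every $v\in\E^\chi_\phi(\Omega)$;
\item there is $C>0$ such that, for every $v\in\E^\chi_\phi(\Omega)$,
\[
\int_\Omega\chi(\phi-v)\,d\mu\le C\big(1+e_\chi(v)^{q/(q+1)}\big);
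\]
\item $\int_0^\infty\beta_\mu\,d\chi<\infty$;
\item there is a unique $u\in\E^\chi_\phi(\Omega)$ such that $\MA(u)=\mu$.
\end{enumerate}
The solution satisfies {\rm (S)} and, with a constant depending only on $n$, $A$ and $q$,
\begin{equation}\label{eq:twosided}
\int_0^\infty\beta_\mu\,d\chi\ \le\ e_\chi(u)\ \le\ C(n,A,q)\int_0^\infty\beta_\mu\,d\chi .
\end{equation}
\end{theorem}

For $\chi(t)=t$ and $\phi$ as in \cite{BLSZ26}, our class is theirs, and the equivalence of (1), (2) and (4) is their main theorem. Since $\phi$ may have poles, Theorem \ref{thmA} also solves equations whose right-hand side charges pluripolar sets (Remark \ref{rem:classes}).

Condition (3) does not refer to the energy class. For $\phi=0$ and $\chi(t)=t^p$ it reads
\[
\int_0^\infty t^{p-1}\sup_E\big(\mu(E)-t^n\Capa(E)\big)\,dt<\infty,
\]
where $\Capa$ is the Bedford-Taylor capacity and $E$ ranges over the Borel sets of finite measure. To our knowledge this exact criterion is new even in that case. Necessary conditions and sufficient conditions in terms of capacity are given in \cite{BGZ09}. The criterion is in the spirit of Maz'ya's isocapacitary conditions \cite{Maz11}, and relative capacities of this type were studied in \cite{DL15}.

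\begin{corollary}\label{corB}
Let $\chi$ be doubling and $\mu\le(dd^cw)^n$ with $w\in\E^\chi_0(\Omega)$. For every model function $\phi$ there is a unique $u\in\E^\chi_\phi(\Omega)$ with $\MA(u)=\mu$, and $\phi+w\le u\le\phi$.
\end{corollary}

The next result shows that the range of weights and the exponent are optimal, and that the converse of the corollary is false.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item[(a)] If the weight $\chi$ is not doubling, then for $\phi=0$ and any $\Omega$ there is a non-pluripolar Radon measure for which {\rm (1)} and {\rm (4)} are not equivalent.
\item[(b)] Let $n\ge2$, $p>0$ and $\chi(t)=t^p$. On the unit polydisc there are a bounded continuous maximal function $\phi$ and a Radon measure $\mu$ satisfying {\rm (4)}, such that {\rm (2)} fails with every exponent smaller than $p/(p+1)$. This $\mu$ is not the Monge-Amp\`ere measure of a function in $\E^\chi_0$.
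\end{enumerate}
\end{theorem}

We conclude with the boundary condition in the absence of an energy bound. Proposition \ref{prop:WS} shows that (W) implies (S) at finite energy. In general it does not.

\begin{theorem}\label{thmD}
\begin{enumerate}
\item[(a)] For $n\ge2$ there is a bounded real-analytic psh function $u<0$ on the unit ball such that no $w\in\N_0$ satisfies $\widetilde u+w\le u$.
\item[(b)] On the bidisc there are two distinct continuous psh functions, unbounded from above, with the same Monge-Amp\`ere measure and the same least maximal majorant.
\end{enumerate}
\end{theorem}

Thus the uniqueness theorems under (S) in \cite{ACCP09,ACLR25} do not cover (W). We prove that uniqueness holds under (W) all the same, provided that the functions are bounded from above. By Theorem \ref{thmD}(b), this proviso is needed.

\begin{theorem}\label{thmE}
Let $u,v\in\PSH(\Omega)$ with $u\le0$. Then $v\le u$ in each of the following cases:
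\begin{enumerate}
\item[(a)] $v\le P[u]$ and $\MA(u)\le\MA(v)$;
\item[(b)] $u,v\in\E(\Omega)$, $v\le\widetilde u$, $(dd^cu)^n\le(dd^cv)^n$, and $u\le v+O(1)$ on each compact set.
\end{enumerate}
In particular, every psh function $u$ bounded from above is determined by $\MA(u)$ and $P[u]$.
\end{theorem}

Part (a) answers \cite[Question 1.1]{DDLP24}. It removes the assumption, made for uniqueness in \cite[Theorem 1.2]{DDLP24}, that there is a subsolution with zero boundary value. Part (b) strengthens \cite[Theorem 3.5]{ACLR25}, where (S) is assumed. We do not obtain an existence criterion for non-doubling weights.

Our proofs use the comparison principle and envelopes, and no integration by parts. We take from \cite{BLSZ26} the use of the segment joining a function to $\phi$, and from \cite{Sal23,ACLR25} the use of envelopes of differences of psh functions.

\begin{org}
Section \ref{sec:prelim} collects the tools, including a comparison principle for non-pluripolar products. Section \ref{sec:class} studies the classes $\E^\chi_\phi(\Omega)$. In Section \ref{sec:approx} we construct approximate solutions and bound their energy. The main results are proved in Section \ref{sec:proofs}.
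\end{org}

\section{Preliminaries}\label{sec:prelim}

We normalize $d^c$ by $(dd^c\log|z|)^n=\delta_0$, and write q.e.\ for ``outside a pluripolar set''. An inequality between psh functions that holds almost everywhere on an open set holds everywhere on it. Differences of psh functions are defined q.e.\ and are quasi-continuous.

\subsection{The complex Monge-Amp\`ere operator}
\subsubsection{Non-pluripolar products}
For psh functions $u_1,\dots,u_n$, the measure $\langle dd^cu_1\wedge\dots\wedge dd^cu_n\rangle$ is the increasing limit, as $k\to\infty$, of
\[
\one_{\{\min_iu_i>-k\}}\,dd^c\max(u_1,-k)\wedge\dots\wedge dd^c\max(u_n,-k);
\]
see \cite{BT87}. It is symmetric and multilinear in the $u_i$. It is non-pluripolar and $\sigma$-finite, but need not be locally finite. We put $\MA(u)=\langle(dd^cu)^n\rangle$. The following facts reduce by truncation to the case of bounded functions, for which we refer to \cite{BT87,GZ17} and, for (M2), to Dinew \cite{Din09}.
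\begin{itemize}
\item[(M1)] $\MA(\max(u,v))\ge\one_{\{u\ge v\}}\MA(u)+\one_{\{u<v\}}\MA(v)$. In particular, if $u\le v$ then $\MA(u)\le\MA(v)$ on $\{u=v\}$.
\item[(M2)] If $\nu$ is $\sigma$-finite and non-pluripolar, $f,g\ge0$, $\MA(u)\ge f^n\nu$ and $\MA(v)\ge g^n\nu$, then $\MA(u+v)\ge(f+g)^n\nu$.
\item[(M3)] Let $u_j\searrow u\in\PSH(\Omega)$. If $f$ is bounded, quasi-continuous, compactly supported, and vanishes on $\{u\le-k\}$ for some $k$, then $\int f\MA(u_j)\to\int f\MA(u)$.
\end{itemize}
We use (M3) with the cut-off functions
\begin{equation}\label{eq:cutoff}
\theta_k:=\min\big(1,\max(u+k,0)\big),
\end{equation}
which increase to $1$ q.e. On a ball $B\Subset\Omega$, a maximal psh function is the decreasing limit of the Perron-Bremermann envelopes of its regularizations. By (M3), it is therefore a model function.

\subsubsection{The Cegrell classes}
Let $\E^0$ be the class of bounded psh functions tending to $0$ at $\partial\Omega$ and having finite Monge-Amp\`ere mass. Let $\F$ be the class of decreasing limits of sequences in $\E^0$ with bounded masses. The class $\E$ consists of the psh functions $w\le0$ that agree with an element of $\F$ near each compact set. For $w\in\E$ the measure $(dd^cw)^n$ is well defined, and its non-pluripolar part is $\MA(w)$.

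We write $\E_{\rm loc}$ for the psh functions that, on each hyperconvex $\Omega'\Subset\Omega$, differ by a constant from an element of $\E(\Omega')$; it contains $\E$ by \cite{Blo06}. A superscript $a$ means that $(dd^cw)^n$ is non-pluripolar. We need the following facts from \cite{Ceg04,Ceg08,ACCP09}.
\begin{itemize}
\item[(C1)] Each of $\E^0$, $\F$, $\E$, $\E^a$, $\N_0^a$ is a convex cone and contains, together with $w$, every psh $w'$ with $w\le w'\le0$. When $w\in\E$ increases, the mass of $(dd^cw)^n$ on a pluripolar Borel set decreases. In $\F$, so does the total mass.
\item[(C2)] $\F=\{w\in\N_0\;;\ \int_\Omega(dd^cw)^n<\infty\}$. A decreasing sequence in $\F$ with masses at most $M$ converges to an element of $\F$ with mass at most $M$. The only element of $\F$ with zero mass is $0$.
\item[(C3)] A finite non-pluripolar measure has a density with respect to $(dd^cw)^n$ for some $w\in\E^0$.
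\end{itemize}

\subsection{Envelopes}
Let $h$ be quasi-continuous and locally bounded from above. We denote by $P(h)$ the largest psh function that is $\le h$ q.e., when such functions exist.

\begin{lemma}\label{lem:envelope}
The measure $\MA(P(h))$ is carried by $\{P(h)=h\}$. Consequently, for psh functions $u\le v$ and $u_1,\dots,u_N$, and whenever the envelopes exist,
\begin{align}
\MA(U)&\le\one_{\{U=u-v\}}\MA(u),&U&=P(u-v),\label{eq:diff}\\
\MA(V)&\le\textstyle\sum_i\one_{\{V=u_i\}}\MA(u_i),&V&=P(\min\nolimits_iu_i).\label{eq:roof}
\end{align}
\end{lemma}

\begin{proof}
For $h$ bounded from above, the first statement is \cite[Theorem 2.7]{ACLR25}. In general, take a ball $B\Subset\Omega$ and a continuous $\xi:B\to[0,1]$ with compact support, and put $h'=\xi h+(1-\xi)P(h)$. The envelope of $h'$ in $B$ is $\ge P(h)$, with equality off the support of $\xi$. It thus extends to a psh minorant of $h$ in $\Omega$, so it equals $P(h)$. Hence $\MA(P(h))$ vanishes on $\{\xi>0\}\cap\{P(h)<h\}$. The two inequalities now follow from (M1), applied to $U+v\le u$ and to $V\le u_i$.
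\end{proof}

Part (2) of the next lemma is known; compare \cite{BGZ09,HH11}.

\begin{lemma}\label{lem:zero}
\begin{enumerate}
\item Let $w\in\E^a$ and let $K\subset\Omega$ be compact. There are psh functions $\psi_t\le0$, increasing to $0$ q.e.\ as $t\to\infty$, with $\psi_t\le w+t$ on $K$.
\item Let $\chi$ be a weight and $(w_j)$ a decreasing sequence in $\N_0^a$ with $\int\chi(-w_j)(dd^cw_j)^n\le M$. Then $w=\lim w_j\in\N_0^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in\N_0^a$ and $t>0$, put $g_t=P(\min(g+t,0))$. Then $g\le g_t\le0$, so $g_t\in\N_0^a$, and \eqref{eq:roof} gives
\begin{equation}\label{eq:gt}
\int_\Omega(dd^cg_t)^n\le\int_{\{g\le-t\}}(dd^cg)^n .
\end{equation}

(1) Choose $g\in\F$ equal to $w$ near $K$. Replacing $g$ by $\max(g,w)$, we may assume $g\in\F^a$. Put $\psi_t=g_t$. By \eqref{eq:gt} its mass tends to $0$, so $(\lim\psi_t)^*=0$ by (C1) and (C2).

(2) By \eqref{eq:gt} and (C2), the functions $(w_j)_t$ decrease to some $h_t\in\F$ of mass at most $M/\chi(t)$, and $w\ge h_t-t$. Hence $w\in\E$ and $\widetilde w\ge-t$. Moreover $(dd^cw)^n$ gives mass at most $M/\chi(t)$ to each pluripolar set. Let $t\to0$ in the first bound and $t\to\infty$ in the second.
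\end{proof}

\subsection{Least maximal and least model majorants}
If $u$ has a maximal psh majorant, then $\widetilde u$ is the regularized supremum of the psh functions that are $\le u$ outside a compact set. In particular $P[u]\le\widetilde u$.

The family $\A(u)$ contains $u$ and is stable under maxima. By Choquet's lemma, whenever $P[u]$ is psh there are $h_j\in\A(u)$ with $h_j\ge u$ and $h_j\nearrow P[u]$ q.e.

\begin{lemma}\label{lem:majorants}
If $u\in\E^a_{\rm loc}$ has a maximal majorant, then $P[u]=\widetilde u$.
\end{lemma}

\begin{proof}
Let $h$ be psh with $h\le u$ outside a compact set $K$. Choose a hyperconvex $\Omega'$ with $K\subset\Omega'\Subset\Omega$. Apply Lemma \ref{lem:zero}(1) in $\Omega'$ to $u-\sup_{\Omega'}u$. The function $\max(u,h+\psi_t)$ equals $u$ on $\Omega'\setminus K$, and its extension by $u$ belongs to $\A(u)$. Letting $t\to\infty$ gives $h\le P[u]$.
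\end{proof}

\subsection{The comparison principle}
For a psh function $\phi$ we put
\[
\N^a_\phi:=\{u\in\PSH(\Omega)\;;\ \phi+w\le u\le\phi\text{ for some }w\in\N_0^a\}.
\]
Results close to the following one are proved in \cite{DDLP24}. We need a version with mixed products.

\begin{theorem}\label{thm:CP}
Let $u,v\in\PSH(\Omega)$. Assume that there are psh functions $\psi_j\le0$, increasing to $0$ q.e., with $v+\psi_j\in\A(u)$. This holds if $v\in\A(u)$, and also if $u\in\N^a_\phi$ and $v\le\phi$.
\begin{enumerate}
\item If $1\le k\le n$ and $T=dd^cw_1\wedge\dots\wedge dd^cw_{n-k}$ with $w_i\in\PSH(\Omega)$, then
\[
\int_{\{u<v\}}\langle(dd^cv)^k\wedge T\rangle\le\int_{\{u<v\}}\langle(dd^cu)^k\wedge T\rangle .
\]
\item If $\MA(u)\le\MA(v)$, then $v\le u$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\phi+w\le u$ with $w\in\N^a_0$ and $v\le\phi$, then $P[w]=0$ by Lemma \ref{lem:majorants}. Any sequence $\psi_j\in\A(w)$ increasing to $0$ q.e.\ then satisfies the assumption.

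Adding $\psi_j$ to $v$ increases the products, and the sets $\{u<v+\psi_j\}$ increase to $\{u<v\}$ up to a pluripolar set. So it suffices to treat the case where $v\le u+C$ in $\Omega$ and $v\le u$ outside a compact set $K$. We work in a neighborhood $\Omega'\Subset\Omega$ of $K$. After subtracting constants, $u$, $v$, the $w_i$ and $|z|^2-R^2$ are negative there. Put
\[
\psi=u+v+\sum_iw_i+|z|^2-R^2,\qquad v_\eps=v+\eps\psi,\qquad G_\eps=\{u<v_\eps\}\subset K .
\]
On $G_\eps$ we have $\psi>-C/\eps$. Hence, for $L>C/\eps$, the functions $u$, $v_\eps$ and $w_i$ exceed $-L$ on $G_\eps$, and $G_\eps=\{\max(u,-L)<\max(v_\eps,-L)\}$. The Bedford-Taylor comparison principle, applied to the truncations at level $-L$, gives
\[
\int_{G_\eps}\langle(dd^cv_\eps)^k\wedge T\rangle\le\int_{G_\eps}\langle(dd^cu)^k\wedge T\rangle<\infty .
\]
The left side is at least $\int_{G_\eps}\langle(dd^cv)^k\wedge T\rangle$, and letting $\eps\to0$ proves (1). For (2), take $k=n$ and use $\MA(v_\eps)\ge\MA(u)+\eps^n(dd^c|z|^2)^n$. It follows that each $G_\eps$ has zero volume, so $v\le u$.
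\end{proof}

\section{Weighted classes of psh functions with finite energy}\label{sec:class}

In this section $\phi$ is a model function and $\chi$ is an arbitrary weight. We write $\E^\chi_\phi$ for $\E^\chi_\phi(\Omega)$.

\subsection{The class $\E^\chi_\phi(\Omega)$}

\begin{proposition}\label{prop:WS}
We have $\E^\chi_\phi=\{u\in\N^a_\phi\;;\ e_\chi(u)<\infty\}$.
\end{proposition}

\begin{proof}
Let $\phi+w\le u\le\phi$ with $w\in\N^a_0$. Since $\phi+\A(w)\subset\A(u)$ and $P[w]=0$, we have $P[u]\ge\phi$. Every $h\in\A(u)$ lies in $\A(\phi)$, so $h\le\phi$ by Theorem \ref{thm:CP}(2). Thus $P[u]=\phi$.

Conversely, let $u\in\E^\chi_\phi$. Choose $h_j\in\A(u)$ with $u\le h_j\nearrow\phi$ q.e. The function $u-h_j$ is bounded and vanishes q.e.\ outside a compact set, so $w_j:=P(u-h_j)\in\E^0$. The sequence $(w_j)$ decreases, and \eqref{eq:diff} gives
\[
\int\chi(-w_j)(dd^cw_j)^n\le\int\chi(h_j-u)\MA(u)\le e_\chi(u).
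\]
By Lemma \ref{lem:zero}(2), $w=\lim w_j\in\N_0^a$. Since $w+h_j\le u$ for all $j$, we get $w+\phi\le u$.
\end{proof}

\begin{remark}\label{rem:classes}
Let $\phi\in\E_{\rm loc}$ be maximal. Then $\N^a_\phi\subset\E^a_{\rm loc}$ by (C1), and Lemma \ref{lem:majorants} gives
\[
\E^\chi_\phi=\Big\{u\in\E^a_{\rm loc}\;;\ \widetilde u=\phi,\ \int\chi(\phi-u)(dd^cu)^n<\infty\Big\}.
\]
So (W) implies (S) for such functions. For $\chi(t)=t$, the function $w$ constructed above lies in Cegrell's class $\E^1\subset\N^a_0$. Hence $\E^\chi_\phi$ is the class $\E^1_\phi(\Omega)$ of \cite{BLSZ26}.

Suppose instead that $\phi\in\E$ and that $(dd^c\phi)^n$ is carried by a pluripolar set. For $\phi+w\le u\le\phi$ with $w\in\N^a_0$, the pluripolar part of $(dd^cu)^n$ lies between those of $(dd^c\phi)^n$ and $(dd^c(\phi+w))^n$. These agree, because mixed products with a factor in $\E^a$ are non-pluripolar \cite[Lemma 4.4]{ACCP09}. The solution in Theorem \ref{thmA} then satisfies $(dd^cu)^n=\mu+(dd^c\phi)^n$.
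\end{remark}

\subsection{Capacity and energy estimates}
For $v\in\N^a_\phi$ and $0<m\le1$ we put $v^{(m)}:=mv+(1-m)\phi\in\N^a_\phi$. The gain of the factor $m$ in the next lemma replaces the homogeneity available when $\phi=0$.

\begin{lemma}\label{lem:scaling}
For $v\in\N^a_\phi$, $0<m\le1$ and $t>0$,
\[
\int_{\{v<\phi-t\}}\MA(v^{(m)})\le nm\int_{\{v<\phi-t\}}\MA(v).
\]
\end{lemma}

\begin{proof}
Since $\MA(\phi)=0$,
\[
\MA(v^{(m)})=\sum_{k=1}^n\binom nkm^k(1-m)^{n-k}\langle(dd^cv)^k\wedge(dd^c\phi)^{n-k}\rangle .
\]
By Theorem \ref{thm:CP}(1), applied to $v$ and $\phi-t$, each product has at most the mass of $\MA(v)$ on $\{v<\phi-t\}$. The coefficients add up to $1-(1-m)^n\le nm$.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $u,v\in\N^a_\phi$, $0<m\le1$, $t>0$, and let $E$ be a Borel set. Then
\begin{align}
\int_E\MA(u)&\le\int_{\{u<\phi-t\}}\MA(u)+\Capa_{\phi,t}(E),\label{eq:cap1}\\
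\Capa_{\phi,mt}(\{v<\phi-2t\})&\le nm\int_{\{v<\phi-t\}}\MA(v).\label{eq:cap2}
\end{align}
\end{lemma}

\begin{proof}
By (M1), $\MA(u)\le\MA(\max(u,\phi-t))$ on $\{u\ge\phi-t\}$, which gives \eqref{eq:cap1}. If $h$ is psh and $\phi-mt\le h\le\phi$, then
\[
\{v<\phi-2t\}\subset\{v^{(m)}<h-mt\}\subset\{v<\phi-t\}.
\]
Apply Theorem \ref{thm:CP}(1) on the middle set, and then Lemma \ref{lem:scaling}.
\end{proof}

We write $d\chi(ct)$ for the Stieltjes measure of $t\mapsto\chi(ct)$. For a $\sigma$-finite measure $\nu$ and $f\ge0$, we have $\int\chi(cf)\,d\nu=\int_0^\infty\nu(\{f>t\})\,d\chi(ct)$.

\begin{lemma}\label{lem:mixed}
If $\chi$ satisfies \eqref{eq:growth}, then for $u,v\in\E^\chi_\phi$ and $0<m\le1$,
\[
\int\chi(\phi-v)\MA(u)\le2^qA\big(nm\,e_\chi(v)+m^{-q}e_\chi(u)\big).
\]
\end{lemma}

\begin{proof}
Combining \eqref{eq:cap1} at level $mt$ with \eqref{eq:cap2}, we get
\[
\int_{\{v<\phi-2t\}}\MA(u)\le nm\int_{\{v<\phi-t\}}\MA(v)+\int_{\{u<\phi-mt\}}\MA(u).
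\]
Integrate against $d\chi(2t)$ and use \eqref{eq:growth}.
\end{proof}

\subsection{Decreasing limits}

\begin{lemma}\label{lem:limit}
Let $(u_j)$ be a decreasing sequence in $\E^\chi_\phi$ with $e_\chi(u_j)\le M$. Then $u=\lim u_j\in\E^\chi_\phi$ and $e_\chi(u)\le M$.
\end{lemma}

\begin{proof}
The functions $w_j=P(u_j-\phi)$ belong to $\N^a_0$ and decrease. By \eqref{eq:diff}, $\int\chi(-w_j)(dd^cw_j)^n\le M$. Lemma \ref{lem:zero}(2) gives $w=\lim w_j\in\N_0^a$, and $\phi+w\le u\le\phi$. Thus $u\in\N^a_\phi$.

Let $\xi:\Omega\to[0,1]$ be continuous with compact support. With $\theta_k$ as in \eqref{eq:cutoff}, put $f=\xi\theta_k\min(\chi(\phi-u_i),k)$. Then $f\le\chi(\phi-u_j)$ for $j\ge i$, so $\int f\MA(u)\le M$ by (M3). Let $\xi\nearrow1$ and $i,k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:minorant}
If $v_k\in\E^\chi_\phi$ and $\sum_ke_\chi(v_k)<\infty$, then there is $V\in\E^\chi_\phi$ with $V\le v_k$ for all $k$.
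\end{lemma}

\begin{proof}
Since $\N^a_0$ is a convex cone, $V_N=P(\min_{k\le N}v_k)$ belongs to $\N^a_\phi$. By \eqref{eq:roof}, $e_\chi(V_N)\le\sum_ke_\chi(v_k)$. Apply Lemma \ref{lem:limit}.
\end{proof}

\section{The approximation scheme}\label{sec:approx}

\subsection{Approximate solutions}
For negative $\phi$, the next lemma follows from \cite{DDLP24}. We give a proof that needs no upper bound.

\begin{lemma}\label{lem:existence}
Let $\phi$ be a model function and $\nu\le(dd^cw)^n$ with $w\in\E^0$. There is a psh function $u$ with $\phi+w\le u\le\phi$ and $\MA(u)=\nu$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.5]{FN80}, there are smooth psh functions $\phi_j\searrow\phi$ on $\Omega$. Consider the family of locally bounded psh functions $v\le\phi_j$ with $(dd^cv)^n\ge\nu$. It contains $\phi_j+w$ and is stable under maxima. By Choquet's lemma and continuity along increasing sequences, it has a largest element $u_j$. The sequence $(u_j)$ decreases to some $u$ with $\phi+w\le u\le\phi$.

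We claim that $(dd^cu_j)^n=\nu$ on the open set $\{u_j<\phi_j\}$. Each point of this set is the center of a ball $B\Subset\Omega$ with $\nu(\partial B)=0$ and $\sup_{\overline B}u_j<\inf_{\overline B}\phi_j$. Take balls $B_i\Subset B$ increasing to $B$ and continuous functions $g_i\searrow u_j$ on $\partial B$. Ko{\l}odziej's theorem \cite{Kol95} says that the Dirichlet problem on $B$ with continuous boundary data has a bounded solution if it has a bounded subsolution. It gives $V_i$ with boundary values $g_i$ and $(dd^cV_i)^n=\one_{B_i}\nu$. Indeed, a subsolution is the Perron-Bremermann envelope of $g_i$ plus $\max(w,C\rho_B)$, where $\rho_B$ is the standard defining function of $B$ and $C$ is large.

By the comparison principle, $V_i$ decreases to some $V\ge u_j$. We have $(dd^cV)^n=\nu$ in $B$, and the upper limits of $V$ at $\partial B$ are at most $u_j$. So the function equal to $V$ in $B$ and to $u_j$ elsewhere is psh and belongs to the family. Hence $V=u_j$ in $B$, which proves the claim.

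Using (M1) on $\{u_j=\phi_j\}$, we obtain
\[
\nu\le(dd^cu_j)^n\le\nu+(dd^c\phi_j)^n .
\]
Multiply by the function $\theta_k$ of \eqref{eq:cutoff}, and apply (M3) to both $(u_j)$ and $(\phi_j)$. This gives $\theta_k\nu\le\theta_k\MA(u)\le\theta_k\nu+\theta_k\MA(\phi)=\theta_k\nu$. Let $k\to\infty$.
\end{proof}

For the rest of this section, $\phi$, $\chi$ and $\mu$ are as in Theorem \ref{thmA}. Since $\mu$ is equivalent to a finite measure, (C3) gives $\mu=f(dd^cw)^n$ with $w\in\E^0$. Put $\mu_j=\min(f,j^n)(dd^cw)^n$. Lemma \ref{lem:existence} provides psh functions $u_j$ with
\begin{equation}\label{eq:uj}
\phi+jw\le u_j\le\phi,\qquad\MA(u_j)=\mu_j .
\end{equation}
They belong to $\E^\chi_\phi$, because $\mu_j$ is finite and $\phi-u_j$ is bounded. They decrease, by Theorem \ref{thm:CP}(2).

\begin{lemma}\label{lem:solution}
If $M=\sup_je_\chi(u_j)<\infty$, then $u=\lim u_j\in\E^\chi_\phi$, $e_\chi(u)\le M$ and $\MA(u)=\mu$.
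\end{lemma}

\begin{proof}
The first two statements are Lemma \ref{lem:limit}. By (M3) and monotone convergence, $\theta_k\MA(u)=\theta_k\mu$ for every $k$.
\end{proof}

\subsection{Energy bounds}

\begin{proposition}\label{prop:integrability}
If $\chi(\phi-v)\in L^1(\mu)$ for all $v\in\E^\chi_\phi$, then $\sup_je_\chi(u_j)<\infty$.
\end{proposition}

\begin{proof}
Suppose not, and put $I_j(m)=\int\chi(m(\phi-u_j))\,d\mu_j$. This is a continuous function of $m\in[0,1]$ with $I_j(0)=0$. By \eqref{eq:growth}, $I_j(m)\ge A^{-1}m^qe_\chi(u_j)$. So for each $k\ge1$ there are $j=j(k)$ and $0<m_k\le4^{-k}$ with $I_j(m_k)=2^k$.

Put $v_k=u_j^{(m_k)}$, so that $\phi-v_k=m_k(\phi-u_j)$. Integrating the inequality of Lemma \ref{lem:scaling} against $d\chi(m_kt)$, we obtain
\[
e_\chi(v_k)\le nm_kI_j(m_k)\le n2^{-k}.
\]
Lemma \ref{lem:minorant} gives $V\in\E^\chi_\phi$ below all the $v_k$. Then $\int\chi(\phi-V)\,d\mu\ge I_{j(k)}(m_k)=2^k$ for every $k$, a contradiction.
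\end{proof}

\begin{proposition}\label{prop:capacity}
We have $e_\chi(u_j)\le C(n,A,q)\int_0^\infty\beta_\mu\,d\chi$ for every $j$.
\end{proposition}

\begin{proof}
Put $F(t)=\mu_j(\{u_j<\phi-t\})$. The definition of $\beta_\mu$ and \eqref{eq:cap2} give
\[
F(2t)\le\beta_\mu(mt)+nmF(t).
\]
Integrating against $d\chi(2t)$, we get
\[
e_\chi(u_j)\le\int_0^\infty\beta_\mu(s)\,d\chi(2s/m)+2^qAnm\,e_\chi(u_j).
\]
Choose $m=(2^{q+1}An)^{-1}$. Since $e_\chi(u_j)$ is finite, the last term can be absorbed.

The function $\beta_\mu$ is non-increasing. With $\tau(r)$ the length of the interval $\{\beta_\mu>r\}$, we have for $c\ge1$
\[
\int_0^\infty\beta_\mu(s)\,d\chi(cs)=\int_0^\infty\chi(c\tau(r))\,dr\le Ac^q\int_0^\infty\beta_\mu\,d\chi .
\]
The result follows with $C=2A(2/m)^q$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thmA}}
By Proposition \ref{prop:WS}, every function in $\E^\chi_\phi$ satisfies (S), and Theorem \ref{thm:CP}(2) gives uniqueness.

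The implication (4)$\Rightarrow$(2) is Lemma \ref{lem:mixed} with $m=(1+e_\chi(v))^{-1/(q+1)}$, and (2)$\Rightarrow$(1) is clear. Proposition \ref{prop:integrability} and Lemma \ref{lem:solution} give (1)$\Rightarrow$(4).

If $\mu=\MA(u)$ with $u\in\E^\chi_\phi$, then \eqref{eq:cap1} gives $\beta_\mu(t)\le\mu(\{u<\phi-t\})$. This proves (4)$\Rightarrow$(3) and the first inequality in \eqref{eq:twosided}. Proposition \ref{prop:capacity} and Lemma \ref{lem:solution} give (3)$\Rightarrow$(4) and the second inequality. \qed

\begin{proof}[Proof of Corollary \ref{corB}]
Since $\MA(\phi+h)\ge\MA(h)$, we have $\Capa_{\phi,t}\ge\Capa_{0,t}$. Hence $\beta_\mu$ for the boundary value $\phi$ is at most $\beta_{(dd^cw)^n}$ for the boundary value $0$, and condition (3) holds. Theorem \ref{thm:CP}(2) gives $\phi+w\le u$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
(a) Choose $t_j>0$ with $\chi(2t_j)\ge4^j\chi(t_j)$, and put $a_j=2^{-j}/\chi(t_j)$. Let $G$ be the pluricomplex Green function of $\Omega$ with one pole \cite{Dem87}, and put $v_j=\max(a_j^{1/n}G,-t_j)\in\E^0$. The measure $(dd^cv_j)^n$ has mass $a_j$ and is carried by $\{v_j=-t_j\}$. Thus $e_\chi(v_j)=2^{-j}$, and Lemma \ref{lem:minorant} gives $u\in\E^\chi_0$ below all the $v_j$.

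Put $U=5u\in\N^a_0$. The set $\{U<-4t_j\}$ carries $(dd^cv_j)^n$. By \eqref{eq:cap2} with $m=1$,
\[
a_j\le\Capa_{0,2t_j}(\{U<-4t_j\})\le n\int_{\{U<-2t_j\}}\MA(U)\le\frac{n\,e_\chi(U)}{\chi(2t_j)} .
\]
So $e_\chi(U)\ge2^j/n$ for all $j$, that is, $e_\chi(U)=\infty$. By uniqueness in $\N^a_0$, the measure $\mu=\MA(u)$ satisfies (4) and $5^n\mu$ does not. But (1) holds for both measures or for neither.

\smallskip
(b) Write $x_k=\log|z_k|$, and for $\eta>0$ put
\[
\phi=\max(x_1,\dots,x_{n-1},-1),\qquad g_\eta=\max(\phi,x_n/\eta)\in\E^0 .
\]
The function $\phi$ is maximal, since it does not depend on $z_n$. Let $\sigma_\eta$ be the invariant probability measure on the torus $\{x=x^\eta\}$, where $x^\eta=(-1,\dots,-1,-\eta)$. On this torus $g_\eta=-1$.

Let $\Sigma$ be the simplex with vertices $0,e_1,\dots,e_{n-1}$, and $\Sigma_\eta$ the convex hull of $\Sigma$ and $e_n/\eta$. Up to a constant, $\phi+tg_\eta$ is the support function of $\Sigma+t\Sigma_\eta$, evaluated at $x-x^\eta$. By the toric correspondence \cite{CGSZ19}, its Monge-Amp\`ere measure is $n!\operatorname{vol}(\Sigma+t\Sigma_\eta)\,\sigma_\eta$. The slice of this polytope at height $r/\eta$, for $0\le r\le t$, is $(1+t-r)\Sigma$. Hence
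\[
\MA(\phi+tg_\eta)=\frac{(1+t)^n-1}{\eta}\,\sigma_\eta,\qquad\text{and likewise}\quad\MA(g_\eta)=\frac1\eta\,\sigma_\eta .
\]

Put $t_j=2^{-j^2}$, $\eta_j=2^jt_j^{p+1}$, $u_j=\phi+t_jg_{\eta_j}$ and $\mu=\sum_{j\ge1}\MA(u_j)$. This is a non-pluripolar Radon measure, because $\eta_j\to0$. We have $e_\chi(u_j)\le2^{n-j}$. Lemma \ref{lem:mixed} with $m=2^{-j/(p+1)}$ gives
\[
\int(\phi-v)^p\MA(u_j)\le2^p\,2^{-j/(p+1)}\big(n\,e_\chi(v)+2^n\big),\qquad v\in\E^\chi_\phi .
\]
Summing over $j$, we see that $\mu$ satisfies (1), hence (4).

On the other hand,
\[
\int(-g_{\eta_j})^p\,d\mu\ge\frac{t_j}{\eta_j}=2^{-j}t_j^{-p}.
\]
Both the energy of $\phi+g_{\eta_j}$ in $\E^\chi_\phi$ and that of $g_{\eta_j}$ in $\E^\chi_0$ are at most $2^nt_j^{-p-1}$. For $0\le\gamma<p/(p+1)$ we have $2^{-j}t_j^{-p+\gamma(p+1)}\to\infty$. So (2) fails with the exponent $\gamma$, both for the boundary value $\phi$ and for the boundary value $0$.

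If $\mu$ had a solution in $\E^\chi_0$, then (2) applied to $v/e_\chi(v)^{1/(n+p)}$ would give $\int(-v)^pd\mu\le2Ce_\chi(v)^{p/(n+p)}$ on $\E^\chi_0$. This is impossible, since $p/(n+p)<p/(p+1)$. \qed

\subsection{Proof of Theorem \ref{thmD}}
(a) For $z=(z',z_n)$ in the unit ball $\mathbb B$, put
\[
\zeta'=\frac{z'}{1-z_n},\qquad\zeta_n=\frac12\Big(\frac{1+z_n}{1-z_n}+\sum_{k<n}\zeta_k^2\Big),\qquad x=\operatorname{Re}\zeta',\quad y=\operatorname{Re}\zeta_n .
\]
Then $y-|x|^2=(1-|z|^2)/(2|1-z_n|^2)$. The map $z\mapsto\zeta$ is the Cayley transform followed by a polynomial automorphism. It sends $\mathbb B$ biholomorphically onto the tube over $D=\{y>|x|^2\}\subset\R^n$. Define
\[
s=\frac{|x|^2}{y}\in[0,1),\qquad\phi=s-1,\qquad u=s^2-1 .
\]
We have $s=\sup_{a\in\R^{n-1}}\ell_a$, where $\ell_a=2\langle a,x\rangle-|a|^2y$. So $s$ and $s^2$ are convex in $(x,y)$, hence psh. Since $s$ is homogeneous of degree one, $(dd^cs)^n=0$. Thus $\phi$ is a maximal majorant of $u$.

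We claim that $\widetilde u=\phi$. Put $g=\log(|1-z_n|/2)\le0$. For $\eps>0$, the pluriharmonic function $\ell_a-1-\eps+\eps g$ is $\le u$ near each point of $\partial\mathbb B$:
\begin{itemize}
\item at $e_n$, because $\ell_a\le1$ and $g\to-\infty$;
\item at any other point with $y>0$, because $\ell_a\le1$ and $u\to0$;
\item at any other point with $y=0$, because $\ell_a\to0$ and $u\ge-1$.
\end{itemize}
This function is therefore $\le\widetilde u$. Letting $\eps\to0$ and taking the supremum over $a$ proves the claim.

The envelope $W=P(u-\phi)=P(s^2-s)$ is invariant under the imaginary translations of the tube. It is thus a convex function on $D$, and $W\le s^2-s\le0$. At the point $X_\eps=(\eps e_1,2\eps^2)\in D$ we have $s=1/2$, so $W(X_\eps)\le-1/4$.

Fix $X\in D$ and $s(X)<\lambda<1$. Then $X/\lambda\in D$. For small $\eps$ we can therefore write $X=\lambda X'+(1-\lambda)X_\eps$ with $X'\in D$. Convexity gives $W(X)\le-(1-\lambda)/4$. Letting $\lambda\to s(X)$, we obtain $W\le\phi/4$.

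So any $w\in\E$ with $\phi+w\le u$ has the maximal majorant $\phi/4<0$, and cannot belong to $\N_0$.

\smallskip
(b) We work on $\{|\operatorname{Re}\zeta_1|<1\}\times\{\operatorname{Re}\zeta_2>0\}$, which is biholomorphic to the bidisc. Put $x=\operatorname{Re}\zeta_1$, $y=\operatorname{Re}\zeta_2$, and for $b>0$,
\[
u_b=\frac{y^2}{1+b(1-|x|)},\qquad\phi=y^2 .
\]
The function $u_b$ is convex, because its denominator is concave and positive. The function $\phi$ is a maximal majorant of $u_b$.

For $c>0$, the function $2cy-c^2-u_b$ is bounded from above, and it is $\le0$ at every finite boundary point. The pluriharmonic function $g=-\log|\zeta_1+2|-\log|\zeta_2+1|\le0$ tends to $-\infty$ at infinity. Hence $2cy-c^2-\eps+\eps g\le u_b$ outside a compact set. As in (a), it follows that $\widetilde{u_b}=\phi$.

The real Hessian of $u_b$ is degenerate for $x\neq0$. On $\{x=0\}$ we have $\partial_yu_b=2y/(1+b)$, and $\partial_xu_b$ jumps by $2by^2/(1+b)^2$. So the real Monge-Amp\`ere measure of $u_b$ is
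\[
\frac{4b}{(1+b)^3}\,y^2\,\delta_0(x)\otimes dy .
\]
The measure $(dd^cu_b)^2$ is a fixed multiple of its product with Lebesgue measure in $\operatorname{Im}\zeta$. The number $b/(1+b)^3$ equals $1/8$ both for $b=1$ and for $b=\sqrt5-2$. These two values give the required functions. \qed

\subsection{Proof of Theorem \ref{thmE}}
(a) By (M1) we may replace $v$ by $\max(u,v)$. The maximum principle gives $P[u]\le0$, so $u\le v\le0$. Fix an integer $N\ge1$ and put
\[
Y_m:=P\big(Nu-(N-m)v\big),\qquad m=0,1,\dots,N .
\]
The obstacle lies between $Nu$ and $0$. So $Y_m$ is psh, and $Y_m+(N-m)v\le Nu$.

\smallskip
{\bf Step 1.} \emph{We have $\MA(Y_m)\le m^n\MA(u)$.}

Put $\nu=\MA(u)$. By Lemma \ref{lem:envelope}, $\MA(Y_m)$ is carried by the set $S=\{Y_m+(N-m)v=Nu\}$. On $S$, (M1) gives
\[
\MA(Y_m)\le\MA(Y_m+(N-m)v)\le N^n\nu .
\]
Hence $\MA(Y_m)=f^n\nu$, where $0\le f\le N$ and $f=0$ off $S$. Since $\MA(v)\ge\nu$, (M2) gives $\MA(Y_m+(N-m)v)\ge(f+N-m)^n\nu$. Comparing the two bounds on $S$, we get $f\le m$ $\nu$-a.e.

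\smallskip
{\bf Step 2.} \emph{If $m\ge1$ and $Y_m\ge(m+1)u$, then $Y_{m-1}\ge mu$.}

Let $h\in\A(u)$. The assumption gives $mu+h\in\A(Y_m)$. By Step 1, $\MA(mu+h)\ge m^n\nu\ge\MA(Y_m)$. Theorem \ref{thm:CP}(2) yields $mu+h\le Y_m$. Taking the supremum over $h$ and using $v\le P[u]$, we obtain
\begin{equation}\label{eq:gain}
mu+v\le Y_m .
\end{equation}
Thus $mu\le Nu-(N-m+1)v$ q.e., which means that $Y_{m-1}\ge mu$.

\smallskip
{\bf Step 3.} Since $u\le0$, we have $Y_N=Nu\ge(N+1)u$. By Step 2 and descending induction, $Y_0\ge u$. Hence $u\le N(u-v)$ q.e. Dividing by $N$ and letting $N\to\infty$ gives $v\le u$.

\smallskip
(b) Under these hypotheses, \cite[Lemma 3.4]{ACLR25} states that $w=P(\min(u-v,0))$ lies in $\E$ and satisfies $(dd^cw)^n=0$. In particular $w\in\E^a$. We also have $\MA(u)\le\MA(v)$. Replace $v$ by $\max(u,v)$ and define $Y_m$ as above. Since $w\le u-v$ q.e., we have $Y_m\ge mu+Nw$.

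Only the proof of \eqref{eq:gain} has to be changed. Let $h$ be psh with $h\le u$ outside a compact set $K$; then $h\le0$. Let $\psi_t$ be given by Lemma \ref{lem:zero}(1) for $w$ and $K$. The function $mu+h+N\psi_t$ is $\le Y_m+Nt$ on $K$, and it is $\le(m+1)u\le Y_m$ outside $K$. It therefore belongs to $\A(Y_m)$, and Theorem \ref{thm:CP}(2) gives $mu+h\le Y_m$. Taking the supremum over $h$, we get $mu+\widetilde u\le Y_m$. Since $v\le\widetilde u$, \eqref{eq:gain} follows. \qed

\end{document}
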